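\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{{\rm C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Short proofs of two theorems of Minasyan]{Short proofs of two theorems of Minasyan on subgroups of right angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minasyan proved that if a right angled Artin group contains the special HNN-extension of a group $F$ with respect to a normal subgroup $N$, then it contains $F/N$. We give a short proof of this theorem, which needs neither parabolic closures nor the description of centralizers.

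We also reprove his bound on the number of factors for an $n$-generated finitely presented subgroup of a direct product of limit groups. The new argument avoids the structure theory of limit groups and the theorem on virtual surjection to pairs. Both proofs rest on the fact that the centralizer of a hyperbolic automorphism of a tree acts on its axis by translations.
\end{abstract}

\maketitle

\section{Introduction}
The \emph{right angled Artin group} of a finite simplicial graph with vertex set $V$ and edge set $E$ is the group
$$A=\langle V \,\|\, [u,v]=1 \mbox{ for all } \{u,v\}\in E\rangle,$$
where $[u,v]=uvu^{-1}v^{-1}$. We write $\cA$ for the class of groups that embed into a right angled Artin group.

By a theorem of Baudisch \cite{Baud}, every $2$-generated group in $\cA$ is free or free abelian. Minasyan \cite{Min} showed that groups with a few more generators behave very differently. For instance, no right angled Artin group contains all $4$-generated groups from $\cA$ of cohomological dimension $2$. He deduced this from a theorem about the \emph{special HNN-extension}
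\begin{equation}\label{eq:HNN}
G=\langle F,t \,\|\, tht^{-1}=h \mbox{ for all } h\in N\rangle
\end{equation}
of a group $F$ with respect to a subgroup $N$. The main purpose of this note is to give a simpler proof of that theorem.

\begin{thm}[{\cite[Thm.~1.2]{Min}}]\label{thm:HNN}
Let $N$ be a normal subgroup of a group $F$, with $F\in\cA$ and $F/N\in\cA$, and let $G$ be given by \eqref{eq:HNN}. Then
\begin{itemize}
\item[(i)] $G\in\cA$;
\item[(ii)] every right angled Artin group containing a copy of $G$ contains a copy of $F/N$.
\end{itemize}
\end{thm}

The proof of (ii) in \cite{Min} relies on three results from \cite{A-M} about parabolic closures and their normalizers, on the Centralizer Theorem of Servatius \cite{Serv}, and on the uniqueness of roots. We use none of these. As in \cite{Min}, the embedding of $F/N$ is induced by a retraction that kills some of the generators. The new observation is that a suitable retraction kills $N$ while preserving the conjugacy class of every element in the derived subgroup of the centralizer of $N$ (Proposition~\ref{prop:retr}). Such a retraction cannot kill an element $f\in F\setminus N$, because it would then kill the non-trivial commutator $[t,ftf^{-1}]$. The argument yields slightly more: the free product $(F/N)*\Z$ also embeds (Remark~\ref{rem:more}).

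The other theorem of \cite{Min} concerns finitely presented subgroups of direct products of limit groups. Recall that a group is \emph{residually free} if each of its non-trivial elements survives under some homomorphism to a free group. Limit groups have this property, and it is the only one we need. For $n\in\N$, set
\begin{equation}\label{eq:delta}
l=l(n)=\min\{k\in\N \mid k\ge 1,~2^k\ge 3nk\} \quad\mbox{and}\quad \delta(n)=2^{n2^{l}}.
\end{equation}

\begin{thm}[{cf. \cite[Thm.~1.4]{Min}}]\label{thm:factors}
Let $F_1,\dots,F_d$ be residually free groups (for example, limit groups), and let $H\leqslant F_1\times\dots\times F_d$ be a finitely presented subgroup meeting every factor non-trivially. If $H$ can be generated by $n$ elements then $d\le\delta(n)$.
\end{thm}

The function $\delta$ is computable and is at most $2^{O(n^2\log n)}$ (Remark~\ref{rem:delta}), a small improvement on the estimate $2^{O(n^{2+\varepsilon})}$ from \cite{Min}. Bridson \cite{Brid} has shown that any such bound must be at least exponential in $n$.

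The proof in \cite{Min} has two steps. The first is the theorem of Bridson, Howie, Miller and Short \cite[Thm.~4.2]{BHMS1}, \cite{BHMS2} that a finitely presented subdirect product of non-abelian limit groups, meeting every factor non-trivially, virtually surjects to each pair of factors. That theorem depends on the hierarchical structure of limit groups and on the separability of their cyclic subgroups. We bypass it by mapping each factor to a free group at the outset and applying an elementary statement about centralizers (Lemma~\ref{lem:fg}). The second step combines the pigeonhole principle with the Golod--Shafarevich inequality, whose use here is credited in \cite{Min} to Olshanskii. We keep this idea, and prove the required case of the inequality.

The background we assume consists of the Bass--Serre tree of an HNN-extension \cite{Serre} and textbook facts about free groups and free products. No result of \cite{Min} is used.

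\section{Background on trees and retractions}\label{sec:back}
All actions on trees will be simplicial and without edge inversions. An element is \emph{elliptic} if it fixes a vertex. Otherwise it is \emph{hyperbolic}: it preserves a unique line, its \emph{axis}, and acts on this line by a non-trivial translation \cite[I.6.4]{Serre}. An HNN-extension, with one or several stable letters, acts on its Bass--Serre tree, and the vertex stabilizers are the conjugates of the base group \cite[I.5]{Serre}. We denote centralizers in a group $H$ by $\C_H(\cdot)$. The following fact is standard.

\begin{lemma}\label{lem:axis}
Suppose that a group $H$ acts on a tree and $h\in H$ is hyperbolic. Then there is a homomorphism $\tau:\C_H(h)\to\Z$ such that $\tau(h)\neq 0$ and $\ker\tau$ fixes the axis of $h$ pointwise.
\end{lemma}

\begin{proof}
The axis is unique, so it is invariant under $\C_H(h)$. A reflection of a line does not commute with a non-trivial translation, hence $\C_H(h)$ acts on the axis by translations. Let $\tau$ be the signed translation length.
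\end{proof}

Now let $A$ be a right angled Artin group with standard generating set $V$. For $U\subseteq V$, let $\kappa_U:A\to A$ be the retraction which sends the generators from $U$ to $1$ and fixes all the others. Thus $\kappa_U\circ\kappa_W=\kappa_{U\cup W}$ for all $U,W\subseteq V$, and $\kappa_V$ is trivial.

The presentation of $A$ shows that, for each $v\in V$, the group $A$ is an HNN-extension of $\langle V\setminus\{v\}\rangle$, in which the stable letter $v$ centralizes the subgroup generated by the neighbours of $v$. Let $T_v$ be the corresponding Bass--Serre tree. We write $\sim$ for conjugacy in $A$.

\begin{lemma}\label{lem:ell}
Let $U\subseteq V$. If $g\in A$ is elliptic on $T_v$ for every $v\in U$, then $\kappa_U(g)\sim g$.
\end{lemma}

\begin{proof}
For $v\in U$ we have $g\sim a$ for some $a\in\langle V\setminus\{v\}\rangle$, and so $\kappa_{\{v\}}(g)\sim\kappa_{\{v\}}(a)=a\sim g$. Thus every $\kappa_{\{v\}}$, $v\in U$, maps the conjugacy class of $g$ into itself. Hence so does their composition $\kappa_U$.
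\end{proof}

\section{Embeddings of special HNN-extensions}\label{sec:HNN}
In this section we prove Theorem~\ref{thm:HNN}. The set $U$ in the next statement plays the role of the essential support of $N$ from \cite{A-M}.

\begin{prop}\label{prop:retr}
Let $N$ be any subgroup of a right angled Artin group $A$, and let $C=\C_A(N)$. Then there is $U\subseteq V$ such that $\kappa_U$ is trivial on $N$ and satisfies $\kappa_U(c)\sim c$ for all $c\in[C,C]$. In particular, $\kappa_U$ is injective on $[C,C]$.
\end{prop}

\begin{proof}
Let $U$ be the set of those $v\in V$ for which some element of $N$ is hyperbolic on $T_v$.

If $h\in N$ then $h\sim\kappa_{V\setminus U}(h)$ by Lemma~\ref{lem:ell}. Applying $\kappa_U$ we get $\kappa_U(h)\sim\kappa_V(h)=1$.

If $v\in U$ then $C$ centralizes an element which is hyperbolic on $T_v$, so $[C,C]$ fixes its axis pointwise by Lemma~\ref{lem:axis}. Thus each $c\in[C,C]$ is elliptic on $T_v$ for all $v\in U$, and $\kappa_U(c)\sim c$ by Lemma~\ref{lem:ell}.
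\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HNN}]
From \eqref{eq:HNN} we see that there is a retraction $\pi:G\to F$ with $\pi(t)=1$, that $N\lhd G$, and that $G/N\cong(F/N)*\langle t\rangle$.

(i) Since $\pi$ is injective on $N$, the map $g\mapsto(\pi(g),gN)$ embeds $G$ into $F\times\bigl((F/N)*\langle t\rangle\bigr)$; this is the embedding used in \cite{Min}. If $F$ and $F/N$ embed into right angled Artin groups $A_1$ and $A_2$ respectively, then $G$ embeds into the right angled Artin group $A_1\times(A_2*\Z)$.

(ii) Suppose that $G\leqslant A$, and let $C$ and $\kappa=\kappa_U$ be as in Proposition~\ref{prop:retr}. Then $N\subseteq F\cap\ker\kappa$. Consider any $f\in F\setminus N$. As $t\in C$ and $f$ normalizes $N$, we have $ftf^{-1}\in C$. Therefore the element
$$c=[t,ftf^{-1}]=t\,f\,t\,f^{-1}\,t^{-1}\,f\,t^{-1}\,f^{-1}$$
belongs to $[C,C]$. Its image in $(F/N)*\langle t\rangle$ is a reduced word of length $8$, so $c\neq1$, and hence $\kappa(c)\neq 1$. This forces $\kappa(f)\neq1$, since otherwise $\kappa(c)=[\kappa(t),\kappa(t)]=1$. Thus $F\cap\ker\kappa=N$, and $F/N\cong\kappa(F)\leqslant A$.
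\end{proof}

\begin{rem}\label{rem:more}
The proof of (ii) did not use the hypothesis $F/N\in\cA$. It can also be extended to show that $G/N\cong(F/N)*\Z$ embeds into $A$. This is clear if $F=N$, so assume that $F\neq N$. For every $g\in G\cap\ker\kappa$ the argument above gives $[t,gtg^{-1}]=1$. By the normal form in a free product, the image of $g$ in $(F/N)*\langle t\rangle$ must then lie in $\langle t\rangle$. But $\langle t\rangle$ contains no non-trivial normal subgroup of this free product, so $G\cap\ker\kappa=N$.
\end{rem}

\section{Finitely presented subgroups of direct products}\label{sec:prod}
This section is devoted to Theorem~\ref{thm:factors} and is independent of Section~\ref{sec:HNN}. The first lemma extends a theorem of Miller \cite{Miller}, which corresponds to the case when $c$ centralizes all of $K$. The splitting constructed in its proof is due to Baumslag and Miller \cite{Ba-Mi}, and to Bieri and Strebel \cite{B-S} when $\Phi$ is cyclic.

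\begin{lemma}\label{lem:fg}
Let $\psi:H\to\Phi$ be an epimorphism from a finitely presented group to a free group, let $K=\ker\psi$ and let $c\in H\setminus K$. Then $K\cap\C_H(c)$ is contained in a finitely generated subgroup of $K$.
\end{lemma}

\begin{proof}
By lifting a (finite) basis $Y$ of $\Phi$, we can regard $\Phi$ as a subgroup of $H$ and $\psi$ as a retraction. Choose a finite presentation of $H$ on a generating set $Y\sqcup Z$ with $Z\subseteq K$. Deleting the letters from $Z^{\pm1}$ turns each defining relator into a freely trivial word. Hence each relator is freely equal to a product of words $wz^{\pm1}w^{-1}$, with $w\in\Phi$ and $z\in Z$. Let $D$ be a ball about $1$ in $\Phi$ containing all the elements $w$ that occur. Set
$$B=\langle wzw^{-1}\mid w\in D,\ z\in Z\rangle\leqslant K,$$
and for $y\in Y$ let $B_y=\langle wzw^{-1}\mid w\in D\cap y^{-1}D,\ z\in Z\rangle$. Both $B_y$ and $yB_yy^{-1}$ lie in $B$. We can therefore form the HNN-extension $H^*$ of $B$ with stable letters $\hat y$, $y\in Y$, where $\hat y$ conjugates $B_y$ as $y$ does in $H$.

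For $w\in\Phi$ let $\hat w$ be the corresponding word in the stable letters. Induction on the length of $w\in D$ shows that $\hat wz\hat w^{-1}$ is equal in $H^*$ to the element $wzw^{-1}$ of $B$. It follows that the assignment $y\mapsto\hat y$, $z\mapsto z$ respects the defining relators of $H$ and gives an epimorphism $H\to H^*$. The natural map $H^*\to H$ is a left inverse to it, so $H\cong H^*$.

Thus $H$ acts on a tree whose vertex stabilizers are the conjugates of $B$. These are finitely generated subgroups of $K$; in particular, $c$ is hyperbolic. Let $\tau:\C_H(c)\to\Z$ be given by Lemma~\ref{lem:axis}. If $k\in K\cap\C_H(c)$ then $k^{\tau(c)}c^{-\tau(k)}\in\ker\tau\subseteq K$. Hence $\psi(c)^{\tau(k)}=1$, and so $\tau(k)=0$ because $\Phi$ is torsion-free. Therefore $K\cap\C_H(c)$ fixes the axis of $c$ pointwise and lies in a conjugate of $B$.
\end{proof}

The next lemma is a classical result of Karrass and Solitar (see \cite[Sec.~I.3]{L-S}).

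\begin{lemma}\label{lem:KS}
If a finitely generated subgroup $S$ of a free group $\Phi$ contains a non-trivial normal subgroup of $\Phi$, then $|\Phi:S|<\infty$.
\end{lemma}

\begin{proof}
The normal subgroup contains a non-empty cyclically reduced word, and this word labels a closed path at every vertex of the coset graph of $S$. Since the fundamental group $S$ of this graph is finitely generated, all cyclically reduced closed paths lie in a single finite subgraph. So the graph has finitely many vertices.
\end{proof}

Let $\F_2$ be the free group with basis $\{x,y\}$, let $R$ be its group algebra over the field with two elements, and let $I\lhd R$ be the augmentation ideal. We put $I^k=R$ for $k\le0$. It is well known that $I$ is a free left $R$-module with basis $\{x-1,y-1\}$. Hence for every two-sided ideal $L\lhd R$ we have $LI=L(x-1)\oplus L(y-1)$, and so
\begin{equation}\label{eq:dim}
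\dim I/LI=2\dim R/L .
\end{equation}
In particular, $\dim R/I^k=2^k-1$ for all $k\ge0$, by induction. We need the following case of the Golod--Shafarevich theorem. The dimension count in its proof is the standard one (see \cite{Ershov}).

\begin{lemma}\label{lem:GS}
Let $l=l(n)$ be as in \eqref{eq:delta}. If a two-sided ideal $J\lhd R$ is generated by $n$ elements $g_1,\dots,g_n\in I^l$, then $R/J$ is infinite.
\end{lemma}

\begin{proof}
Set $a_k=\dim R/(J+I^k)$, so that $a_k=0$ for $k\le0$ and $a_1=1$. Let $k\ge1$. By \eqref{eq:dim} with $L=J+I^{k-1}$, we have $\dim I/(JI+I^k)=2a_{k-1}$. Since $J=JI+\sum_jRg_j$, the formula $(u_1,\dots,u_n)\mapsto\sum_ju_jg_j$ defines a linear surjection
$$\bigl(R/(J+I^{k-l})\bigr)^n\longrightarrow(J+I^k)/(JI+I^k).$$
Consequently,
\begin{equation}\label{eq:GS}
a_k\ge\dim I/(J+I^k)\ge2a_{k-1}-na_{k-l}.
\end{equation}
Let $\lambda=2-2/l$. It follows from \eqref{eq:delta} that $l\ge4$, so $\lambda>1$, and that
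$$n\lambda^{1-l}=n2^{1-l}\Bigl(1+\frac1{l-1}\Bigr)^{l-1}<3n2^{1-l}\le\frac2l .$$
We claim that $a_k\ge\lambda a_{k-1}$ for all $k$. This is trivial for $k\le0$. If it holds for all indices less than $k$, then $na_{k-l}\le n\lambda^{1-l}a_{k-1}\le\frac2l a_{k-1}$, and \eqref{eq:GS} gives it for $k$. Thus $a_k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factors}]
For each $i$ let $L_i=H\cap F_i\lhd H$, and pick $c_i\in L_i\setminus\{1\}$. Compose the projection $H\to F_i$ with a homomorphism to a free group under which $c_i$ survives. Passing to the image, we obtain an epimorphism $\psi_i:H\to\Phi_i$ onto a free group, such that
$$\psi_i(c_i)\neq1\quad\mbox{and}\quad\psi_i(L_j)=\{1\}\ \mbox{ for all } j\neq i.$$
Those $\psi_i$ for which $\Phi_i\cong\Z$ are linearly independent in $\Hom(H,\Z)$, as one sees by evaluating at $c_1,\dots,c_d$. So there are at most $n$ of them. After renumbering we can assume that $\Phi_1,\dots,\Phi_m$ are non-abelian, where $m\ge d-n$. For $i\le m$ let $\theta_i:H\to\F_2$ be the composition of $\psi_i$ with an epimorphism $\Phi_i\to\F_2$.

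Take distinct $i,j\le m$. Since $L_j\leqslant\ker\psi_i\cap\C_H(c_i)$, Lemma~\ref{lem:fg} provides a finitely generated subgroup $S$ with $L_j\leqslant S\leqslant\ker\psi_i$. Then $\psi_j(S)$ contains the non-trivial normal subgroup $\psi_j(L_j)$ of $\Phi_j$, so it has finite index in $\Phi_j$ by Lemma~\ref{lem:KS}. (This way of obtaining finite index follows \cite{BHMS1}.) As $S\ker\psi_j\leqslant\ker\theta_i\ker\theta_j$, we conclude that
\begin{equation}\label{eq:index}
|H:\ker\theta_i\ker\theta_j|<\infty .
\end{equation}

Let $h_1,\dots,h_n$ generate $H$, and suppose that $m>|R/I^l|^n=2^{n(2^l-1)}$. Then there are distinct $i,j\le m$ such that $g_k=\theta_i(h_k)-\theta_j(h_k)$ lies in $I^l$ for all $k=1,\dots,n$. Let $J\lhd R$ be the two-sided ideal generated by $g_1,\dots,g_n$. The maps $\theta_i$ and $\theta_j$ induce the same homomorphism from $H$ to the group of units of $R/J$. Its image is finite by \eqref{eq:index}, and it spans $R/J$ because $\theta_i$ is surjective. Hence $R/J$ is finite, contrary to Lemma~\ref{lem:GS}. Therefore $d\le n+m\le n+2^{n(2^l-1)}\le\delta(n)$.
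\end{proof}

\begin{rem}\label{rem:delta}
Since $2^{3n+1}\ge3n(3n+1)$, we have $l-1\le3n$. The minimality of $l$ now gives $2^l<6n(l-1)\le18n^2$, which recovers the bound $\delta(n)<2^{18n^3}$ from \cite{Min}. It also gives $l<\log_2(18n^2)$, whence $\delta(n)<2^{6n^2\log_2(18n^2)}$ for all $n\ge 1$.
\end{rem}

\end{document}
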